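\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\operatorname{Var}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Efficient Estimation of Sensitivity Indices: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Da Veiga and Gamboa on the estimation of $\E(\psi(\E(\varphi(Y)|X)))$: their second-order estimator is asymptotically normal with the efficient variance, and $n$ times its mean squared error converges to that variance.
First, we write the quadratic part of the estimator in terms of one bounded operator, which annihilates the preliminary density estimate.
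Taylor's formula for $\psi$ and the variance formula for a U-statistic then bound the distance between the estimator and an empirical mean, for every sample size.
The theorem follows, with first-order Sobol indices as a special case.
\end{abstract}

\noindent\textbf{AMS Subject Classification:} 62G05, 62G20

\section{Introduction}

Global sensitivity analysis asks how much of the variability of the output of a computer code is due to each of its uncertain inputs.
The most common answer is given by the indices of \citet{SOB93}.
When the code can be run on a dedicated design, these are estimated by Monte-Carlo methods whose asymptotics are well understood \citep{janon14}.
When only an i.i.d.\ sample is available, one has to estimate a nonlinear functional of an unknown regression function.

Several methods are available for this.
Some use ranks \citep{GGKL22,CGP26}.
Others correct a plug-in estimate by its influence function \citep{DS95,DGKLP23,DH26}.
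The remainder of such a first-order correction is quadratic, so the standard argument asks for a preliminary estimate converging faster than $n^{-1/4}$.
Following \citet{BL96}, \citet{DG13} added a second-order correction and proved that any rate $n^{-\lambda}$ with $\lambda>1/6$ is enough.
Their proof differentiates the functional three times along a segment of densities.
It then finds the asymptotic variance of an estimator of a general crossed quadratic functional, through a long computation in coordinates, and finally shows that this variance tends to zero in the case of interest.
\citet{DLS11} take the same route for conditional covariance matrices.
We know of no other proof for this estimator.

In this paper we prove the same theorem, for the same estimator, without these steps.
Since the fluctuations of the quadratic term are negligible, an upper bound on their variance suffices, and it can be read from a one-line formula for the kernel.
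The functional is never differentiated: we expand only the real function $\psi$.

The tools are not new.
The estimator, the bias of its quadratic part and the degeneracy of that part at the true density are due to \citet{DG13}.
The variance formula is that of \citet{hoeff48}.
Controlling a quadratic U-statistic by an operator norm and the $L^2$ norm of its kernel is standard in the work of \citet{RLTV09,RLTV16}, and our identity \eqref{B} is a weighted form of the twicing identity found in the second of these papers (see also \citealp{NHR04}).
Expanding $\psi$ around the estimated regression is usual in the debiasing literature; see for instance \citet{CS26}.
These last works study other estimators.
Our contribution is to show that the same devices reduce the theorem of Da Veiga and Gamboa to a few elementary inequalities.

Section \ref{sa} recalls the functional behind Sobol indices.
Section \ref{model} presents the estimator, one lemma and the main theorem.
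Section \ref{appli} returns to sensitivity indices and Section \ref{disc} concludes.
The two proofs are in the appendix.

\section{Global sensitivity analysis}\label{sa}

Let $Y=\Phi(\tau_1,\ldots,\tau_l)$ be a square integrable output with random inputs.
The first-order Sobol index of the input $X=\tau_j$ is
\[
\Sigma=\frac{\V(\E(Y|X))}{\V(Y)}=\frac{\E(\E(Y|X)^2)-\E(Y)^2}{\V(Y)}.
\]
Only $\E(\E(Y|X)^2)$ is not an ordinary moment.
It is the case $\psi(\xi)=\xi^2$, $\varphi(y)=y$ of
\[
T(f)=\E\,\psi(m(X)),\qquad m(x)=\E(\varphi(Y)|X=x),
\]
where $f$ is the density of $Z=(X,Y)$.
The problem is to estimate $T(f)$ from $n$ independent copies of $Z$.

\section{Model frame and method}\label{model}

The frame is that of \citet{DG13}.
The density $f$ lives on a rectangle $[a,b]\times[c,d]$, the function $\varphi$ is measurable with values in $[\chi_1,\chi_2]$, and $\psi\in C^3([\chi_1,\chi_2])$.
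The norms $\|\cdot\|_q$ and the scalar product $\langle\cdot,\cdot\rangle$ refer to Lebesgue measure, and $\|\cdot\|$ is the operator norm on $L^2$ of the rectangle.
Given an orthonormal basis $(p_i)_{i\in D}$ of this space and positive numbers $(c_i)_{i\in D}$, we assume that $f$ belongs to
\[
\mathcal E=\Big\{u\in L^2:\ \sum_{i\in D}\langle u,p_i\rangle^2/c_i^2\le 1\Big\}.
\]
A preliminary estimator $\hat f$ is built from $n_1$ observations.
The other $N=n-n_1\geq 2$ observations, which are independent of $\hat f$, are denoted by $Z_j=(X_j,Y_j)$, $j=1,\ldots,N$.

Let $G$ be the domain over which $\hat f$ is integrated.
The reader may take $G$ to be the rectangle, as in the original paper, but any fixed measurable subset of it containing $\supp f=\{f\neq0\}$ is allowed.
We write $G_x=\{y:(x,y)\in G\}$, denote the measure of $G_x$ by $\ell(x)$, and discard the points $x$ with $\ell(x)=0$.
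Set
\[
f_X(x)=\int_{G_x} f(x,y)dy,\qquad
\hat f_X(x)=\int_{G_x}\hat f(x,y)dy,\qquad
\hat m(x)=\frac{\int_{G_x}\varphi(y)\hat f(x,y)dy}{\hat f_X(x)}.
\]
The method approximates $T(f)$ by
\[
\iint \hat H(x,y)f(x,y)dxdy+\iiint K(x,y,y')f(x,y)f(x,y')dxdydy',
\]
where, for $y,y'\in G_x$,
\begin{align*}
\hat H(x,y)&=\psi(\hat m(x))+\dot\psi(\hat m(x))\big(\varphi(y)-\hat m(x)\big),\\
K(x,y,y')&=\frac{\ddot\psi(\hat m(x))}{2\hat f_X(x)}\big(\varphi(y)-\hat m(x)\big)\big(\varphi(y')-\hat m(x)\big),
\end{align*}
and both functions vanish elsewhere.
We write $H$ for the function $\hat H$ with $m$ in place of $\hat m$.
The linear term is estimated by an empirical mean, and we turn to the quadratic one.

\subsection{Estimation of quadratic functionals}\label{quad}

Let $\eta(x,y,y')$ be symmetric in $(y,y')$ and let $M$ be a finite subset of $D$.
Da Veiga and Gamboa estimate $\iiint\eta(x,y,y')f(x,y)f(x,y')dxdydy'$ by
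\begin{equation}\label{theta}
\hat\theta=\frac1{N(N-1)}\sum_{j\neq k}h(Z_j,Z_k),
\end{equation}
where
\begin{align*}
h(Z_j,Z_k)={}&2\sum_{i\in M}p_i(Z_j)\int p_i(X_k,y)\eta(X_k,y,Y_k)dy\\
&-\sum_{i,i'\in M}p_i(Z_j)p_{i'}(Z_k)\iiint p_i(x,y)p_{i'}(x,y')\eta(x,y,y')dxdydy'.
\end{align*}
Let $S$ be the orthogonal projection onto the span of $(p_i)_{i\in M}$, and let
\begin{equation}\label{A}
(Au)(x,y)=\int\eta(x,y,y')u(x,y')dy'.
\end{equation}
The two integrals in $h$ are $(Ap_i)(Z_k)$ and $\langle Ap_i,p_{i'}\rangle$.
Summing over $i'$ therefore gives
\begin{equation}\label{h}
\boxed{\;h(z,z')=\sum_{i\in M}p_i(z)\,\big[(2I-S)Ap_i\big](z').\;}
\end{equation}
All that we need to know about $\hat\theta$ follows from this formula.

\begin{lemma}\label{lem}
Let $A$ be a bounded self-adjoint operator on $L^2$ and define $\hat\theta$ by \eqref{theta} and \eqref{h}.
Assume that $f\le\beta$ and put $r=f-Sf$. Then
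\[
\E\hat\theta=\langle f,Af\rangle-\langle r,Ar\rangle,\qquad
\V\hat\theta\le\frac{4\beta}{N}\big(\|Af\|_2+\|A\|\,\|r\|_2\big)^2+\frac{8\beta^2\|A\|^2|M|}{N(N-1)}.
\]
\end{lemma}

\subsection{Main Theorem}\label{main}

The estimator of \citet{DG13} is
\[
\widehat T_n=\frac1N\sum_{j=1}^N\hat H(Z_j)+\hat\theta,\qquad\text{with }\eta=K\text{ and }M=M_n.
\]
Their assumptions are the following, where $\approx$ means that the ratio of the two sides stays between two positive constants.
\begin{itemize}
\item[A1.] $\big(\sup_{i\notin M_n}c_i^2\big)^2\approx|M_n|/n^2$.
(They also assume that $Su\to u$ for every $u\in L^2$, which we do not need.)
\item[A2.] $0<\alpha\le f\le\beta$ on $\supp f$.
\item[A3.] $n_1\approx n/\log n$, and $0<\alpha-\epsilon\le\hat f\le\beta+\epsilon$ on $\supp f$.
There is $\lambda>1/6$ such that $\E\|\hat f-f\|_q^k\le C(q,k)n_1^{-k\lambda}$ for all $2\le q<\infty$ and all integers $k\geq1$, with constants independent of $f\in\mathcal E$.
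\end{itemize}

The definition of $\widehat T_n$ evaluates $\psi$ at $\hat m$ and divides by $\hat f_X$.
It is understood throughout that these operations are well posed: for some constant $\kappa>0$,
\begin{equation}\label{wp}
\hat m(x)\in[\chi_1,\chi_2]\qquad\text{and}\qquad\hat f_X(x)\ge\kappa\,\ell(x).
\end{equation}
When $G=\supp f$, and in particular when $f$ is positive on the rectangle, \eqref{wp} is a consequence of A3, with $\kappa=\alpha-\epsilon$.
When $G$ is the rectangle and the support is smaller, it is used tacitly in the original proof; see Remark \ref{rem}.

\begin{theorem}\label{thm}
Assume A1, A2, A3 and $|M_n|/n\to0$. Then
\begin{equation}\label{limits}
\sqrt n\big(\widehat T_n-T(f)\big)\overset{\mathcal L}{\longrightarrow}\N(0,C(f))
\qquad\text{and}\qquad
n\,\E\big(\widehat T_n-T(f)\big)^2\longrightarrow C(f),
\end{equation}
where
\[
C(f)=\E\big(\V(\varphi(Y)|X)\,\dot\psi(m(X))^2\big)+\V\big(\psi(m(X))\big).
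\]
More precisely, let $R_n=\widehat T_n-\frac1N\sum_{j=1}^NH(Z_j)$ and $r=f-Sf$. For every $n$,
\begin{equation}\label{bound}
\E R_n^2\le\gamma\left(\E\|\hat f-f\|_3^6+\|r\|_2^4+\frac{\E\|\hat f-f\|_2^2+\|r\|_2^2}{N}+\frac{|M_n|}{N^2}\right),
\end{equation}
where $\gamma$ depends only on $\beta,\kappa,\chi_1,\chi_2$ and $\psi$. The right-hand side is $o(1/n)$.
\end{theorem}

The two limits \eqref{limits} are the main theorem of \citet[Section 3.2]{DG13}.
Their formula for $C(f)$ has $\dot\psi(\E(Y|X))$, a misprint for $\dot\psi(\E(\varphi(Y)|X))$: their proof, like ours, gives $C(f)=\V H(Z)$.

\begin{remark}\label{rem}
Let $G$ be the rectangle and let $\supp f$ be smaller.
Then \eqref{wp} says that $\psi(\hat m)$ is defined and that $\hat f_X$ is bounded away from zero.
The original proof relies on this when it treats $K$ and the coefficient of its Taylor remainder as bounded.
It holds if $\hat f\ge0$ and $f_X$ is bounded below, as for a uniform input, because then $\hat f_X\geq(\alpha-\epsilon)f_X/\beta$.
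Some such condition is unavoidable, since A3 gives no lower bound on $\hat f$ outside $\supp f$.
If $f$ vanishes on a strip $J\times[c,d]$, then $\hat f$ may be zero or an arbitrarily small constant there, and the triple integrals in $\widehat T_n$ may be undefined or arbitrarily large.
\end{remark}

\section{Application to the estimation of sensitivity indices}\label{appli}

Take $\psi(\xi)=\xi^2$ and $\varphi(y)=y$, so that $H(x,y)=2ym(x)-m(x)^2$.
Let $\overline Y$ and $\overline{Y^2}$ be the first two empirical moments of $Y_1,\ldots,Y_N$, and estimate the Sobol index by
\[
\widehat\Sigma_n=\frac{\widehat T_n-\overline Y^{\,2}}{\overline{Y^2}-\overline Y^{\,2}}.
\]
By Theorem \ref{thm}, $(\widehat T_n,\overline Y,\overline{Y^2})$ is the empirical mean of the bounded vectors $(H(Z_j),Y_j,Y_j^2)$, up to $o_P(n^{-1/2})$.
With $\mu=\E Y$, the delta method shows that $\sqrt n(\widehat\Sigma_n-\Sigma)$ is asymptotically centered normal with variance
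\[
\frac{\V\Big(2(Y-\mu)(m(X)-\mu)-(m(X)-\mu)^2-\Sigma\,(Y-\mu)^2\Big)}{\V(Y)^2}.
\]
This is the known efficient variance for the index \citep{DS95,DGKLP23}.

\section{Discussion and conclusions}\label{disc}

The theorem rests on three facts: the operator $A$ is bounded, it annihilates $\hat f$, and $\langle f,Af\rangle$ matches the second-order Taylor term of $\psi$ up to a cubic error.
The proof uses no tensor structure of the basis and only two of the moment bounds in A3.
It also shows that $n\E R_n^2\to0$ uniformly over the densities that satisfy the assumptions with the same constants.
The Cram\'er--Rao inequality that identifies $C(f)$ as the optimal variance is a separate theorem of \citet{DG13}, which we have neither used nor reproved.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem}}

Replacing $h$ by $\bar h(z,z')=\frac12\big(h(z,z')+h(z',z)\big)$ does not change $\hat\theta$.
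Since the $p_i$ are orthonormal and $\|2I-S\|\le2$, formula \eqref{h} gives
\[
\|\bar h\|_2^2\le\|h\|_2^2=\sum_{i\in M}\|(2I-S)Ap_i\|_2^2\le4\|A\|^2|M|.
\]
It also gives $\int u(z)h(z,\cdot)dz=(2I-S)ASu$.
Hence $\bar h$ is the kernel of the symmetric part of $(2I-S)AS$, which is
\begin{equation}\label{B}
B=AS+SA-SAS=A-(I-S)A(I-S).
\end{equation}
Thus $\E(\bar h(Z_1,Z_2)|Z_1)=Bf(Z_1)$, and
\[
\E\hat\theta=\langle f,Bf\rangle=\langle f,Af\rangle-\langle r,Ar\rangle,
\qquad\|Bf\|_2\le\|Af\|_2+\|A\|\,\|r\|_2.
\]
Now $\hat\theta$ is the average of $\bar h(Z_j,Z_k)$ over the $N(N-1)/2$ unordered pairs.
Disjoint pairs give independent terms.
Each pair shares exactly one index with $2(N-2)$ others, and the covariance is then $\V Bf(Z_1)$.
Therefore
\[
\V\hat\theta=\frac{4(N-2)\V Bf(Z_1)+2\V\bar h(Z_1,Z_2)}{N(N-1)}
\le\frac{4\beta\|Bf\|_2^2}{N}+\frac{2\beta^2\|\bar h\|_2^2}{N(N-1)},
\]
and the bounds on $\|Bf\|_2$ and $\|\bar h\|_2$ finish the proof.\qed

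\subsection{Proof of Theorem \ref{thm}}

Until the last step we work conditionally on $\hat f$.
The sign $\lesssim$ hides constants depending only on $\beta,\kappa,\chi_1,\chi_2$ and $\psi$.
Inside an expectation, functions of $x$ are evaluated at $X$.

\paragraph{The operator.}
Let $A$ be given by \eqref{A} with $\eta=K$.
By \eqref{wp} we have $|K|\lesssim1/\ell(x)$, so the Cauchy--Schwarz inequality gives $(Au)(x,y)^2\lesssim\ell(x)^{-1}\int u(x,y')^2dy'$ on $G$, while $Au=0$ outside $G$.
Integrating over $G$ shows that $A$ is bounded, and it is self-adjoint because $K$ is symmetric.
Moreover $A\hat f=0$, because $\int_{G_x}(\varphi-\hat m)\hat f\,dy=0$ by the definition of $\hat m$.
Hence
\begin{equation}\label{op}
\|A\|\lesssim1,\qquad\|Af\|_2=\|A(f-\hat f)\|_2\lesssim\|\hat f-f\|_2.
\end{equation}

\paragraph{The preliminary errors.}
For $x$ with $f_X(x)>0$, put $\Delta=m-\hat m$ and $\delta=\ell^{-1}\int_{G_x}|\hat f-f|dy$.
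Since $\int_{G_x}(m-\varphi)f\,dy=0$, we have $\Delta\hat f_X=\int_{G_x}(m-\varphi)(\hat f-f)dy$.
Also $|f_X-\hat f_X|\le\ell\delta$. So \eqref{wp} gives
\begin{equation}\label{pt}
|\Delta|\lesssim\delta,\qquad|f_X/\hat f_X-1|\lesssim\delta.
\end{equation}
From $f_X\le\beta\ell$ and Jensen's inequality,
\begin{equation}\label{mom}
\E\delta^q\le\beta\|\hat f-f\|_q^q\qquad(q\geq1).
\end{equation}

\paragraph{Bias.}
We have $R_n=\frac1N\sum_j(\hat H-H)(Z_j)+\hat\theta$.
Conditioning on $X$, and using $\int_{G_x}(\varphi-\hat m)f\,dy=\Delta f_X$, we find
\[
\E(\hat H-H)(Z)=\E\big[\psi(\hat m)+\dot\psi(\hat m)\Delta-\psi(m)\big],\qquad
\langle f,Af\rangle=\E\big[\tfrac12\ddot\psi(\hat m)\Delta^2f_X/\hat f_X\big].
\]
Lemma \ref{lem} then gives
\begin{align*}
\E R_n={}&\E\big[\psi(\hat m)+\dot\psi(\hat m)\Delta+\tfrac12\ddot\psi(\hat m)\Delta^2-\psi(m)\big]\\
&+\E\big[\tfrac12\ddot\psi(\hat m)\Delta^2\,(f_X/\hat f_X-1)\big]-\langle r,Ar\rangle.
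\end{align*}
By Taylor's formula and \eqref{pt}, both brackets are $\lesssim\delta^3$ in absolute value.
With \eqref{op} and \eqref{mom},
\begin{equation}\label{bias}
|\E R_n|\lesssim\|\hat f-f\|_3^3+\|r\|_2^2.
\end{equation}

\paragraph{Variance.}
The map $t\mapsto\psi(t)+\dot\psi(t)(\varphi(y)-t)$ has the bounded derivative $\ddot\psi(t)(\varphi(y)-t)$ on $[\chi_1,\chi_2]$, so $|\hat H-H|\lesssim|\Delta|\lesssim\delta$.
By \eqref{mom}, Lemma \ref{lem} and \eqref{op},
\begin{equation}\label{var}
\V R_n\le\frac2N\,\E\big[(\hat H-H)(Z)^2\big]+2\V\hat\theta
\lesssim\frac{\|\hat f-f\|_2^2+\|r\|_2^2}{N}+\frac{|M_n|}{N^2}.
\end{equation}

\paragraph{Conclusion.}
Adding the square of \eqref{bias} to \eqref{var} and averaging over $\hat f$ proves \eqref{bound}.
Since $f\in\mathcal E$, A1 gives
\[
\|r\|_2^4\le\Big(\sup_{i\notin M_n}c_i^2\Big)^2=O(|M_n|/n^2)=o(1/n).
\]
By A3, $N/n\to1$, $\E\|\hat f-f\|_2^2\to0$ and $\E\|\hat f-f\|_3^6=O\big((n/\log n)^{-6\lambda}\big)=o(1/n)$.
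Thus every term of \eqref{bound} is $o(1/n)$.

Finally, $H(Z)$ is bounded, with $\E(H(Z)|X)=\psi(m(X))$ and $\V(H(Z)|X)=\dot\psi(m(X))^2\,\V(\varphi(Y)|X)$.
It therefore has mean $T(f)$ and variance $C(f)$.
In
\[
\sqrt n\big(\widehat T_n-T(f)\big)=\frac{\sqrt n}{N}\sum_{j=1}^N\big(H(Z_j)-T(f)\big)+\sqrt n\,R_n,
\]
the first term converges in law to $\N(0,C(f))$ by the central limit theorem, and its second moment is $nC(f)/N\to C(f)$.
The second term tends to $0$ in $L^2$.
Both limits in \eqref{limits} follow.\qed

\end{document}
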